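\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem*{theoremnonumber}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{openquestion}[theorem]{Open Question}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{reminders}[theorem]{Reminders}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\m}{\mathfrak m}
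\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bt}{\mathbf t}

\title[Ranks of differential modules]{Ranks of differential modules:\\ the square root of the total rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a regular local ring of dimension $d$ and let $P$ be a finite free differential $S$-module whose homology $H$ is nonzero of finite length. The bound $\rank P\ge 2^d$ is known to fail, already when $H$ is a vector space over the residue field. We prove that
\[
\rank P\ \ge\ 2^{\lceil d/2\rceil}\,\frac{\ell(H)}{e(\ann H)}
\]
in every characteristic, without assuming a grading or a flag. The constant is optimal, even among bounded complexes. It is the constant that Buchweitz, Greuel and Schreyer conjecture for matrix factorizations.

This gives $\rank P\ge 2^{\lceil d/2\rceil}$ whenever $H$ is a vector space or, more generally, is free over a complete intersection. In characteristic $2$ it determines the least rank of a differential module with such homology. Whether $\rank P\ge 2^{\lceil d/2\rceil}$ for arbitrary $H$ remains open.
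\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(S,\m,k)$ be a regular local ring of dimension $d$. Let $P$ be a free $S$-module of finite rank with a square-zero endomorphism whose homology $H$ is nonzero of finite length. The basic example is the Koszul complex, of rank $2^d$. Avramov--Buchweitz--Iyengar \cite[Conj.\,5.3]{ABI} conjectured that $\rank P\ge 2^d$ whenever $P$ has a free flag, for instance when it is a bounded complex. The bound holds for free resolutions (Walker \cite{Walker}, VandeBogert--Walker \cite{VW}) and for all free flags in characteristic $2$ (VandeBogert \cite{VdB}). It fails in two ways:
\begin{enumerate}
\item If $d\ge 8$ and $k$ has characteristic different from $2$, Iyengar--Walker \cite{IW} construct a bounded complex of smaller rank with $H\cong k^2$.
\item Without a flag, the rank can be smaller with $H\cong k$. An example of rank $2$ in two variables appears in \cite[\S5]{ABI}. Banks--VandeBogert extend it to more variables in their study of differential modules with complete intersection homology \cite[Prop.\,3.8]{BV1}; see also \cite{BV2}.
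\end{enumerate}
These examples leave open how small the rank can be. The general bounds of \cite[\S5]{ABI} are linear in $d$ and require a flag. Walker's argument requires a nonzero Euler characteristic, and that of the complexes in (a) vanishes.

\subsection{In this paper}
We are interested in the bound that should replace $2^d$. Buchweitz--Greuel--Schreyer \cite{BGS} conjecture that a nontrivial matrix factorization of an isolated singularity in $d$ variables has size at least $2^{\lceil d/2\rceil-1}$, that is, total rank at least $2^{\lceil d/2\rceil}$. A $2$-periodic complex is a matrix factorization of zero, which suggests the same constant for $P$. We prove that it is the correct one for the homology modules occurring in (a) and (b), and for all complete intersections. Below, $\ell$ denotes length and $e$ Hilbert--Samuel multiplicity.

\begin{theoremnonumber}[see Theorem \ref{main}]
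With $S$, $P$ and $H$ as above,
\[
\rank P\ \ge\ 2^{\lceil d/2\rceil}\,\frac{\ell(H)}{e(\ann H)}.
\]
In particular, if $H\cong (S/(\bt))^n$ for a system of parameters $\bt$, then $\rank P\ge 2^{\lceil d/2\rceil}n$. Moreover:
\begin{itemize}
\item equality is attained for every $\bt$ and every $n$ divisible by $2^{\lfloor d/4\rfloor}$;
\item if $2=0$ in $S$, equality is attained for every $\bt$ and every $n$;
\item the constant $2^{\lceil d/2\rceil}$ cannot be improved by restricting to bounded complexes.
\end{itemize}
\end{theoremnonumber}

The theorem follows from an inequality for Koszul homology over any local ring (Theorem \ref{koszul}). The difficulty is that elements acting by zero on $H$ need not act null-homotopically on $P$, so the Koszul spectral sequence can have differentials of every length $\ge2$. We treat two variables at a time, and deform the Koszul differential by a quadratic term with a Clifford generator as coefficient. A deformation can only decrease homology. On the other hand, the deformed homology lies in a single Koszul degree. The remaining variables therefore still act on it by zero, and the step can be repeated.

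\begin{remark}
The ingredients have the following origins. The quadratic term is the one underlying the example of \cite{ABI}, and Iyengar--Walker \cite{IW} take the cone on a term of the same kind. Differential modules are studied as deformations of complexes in \cite{BV2}. Lemma \ref{semicontinuity} is the semicontinuity argument that VandeBogert applies to the Tate differential \cite[Prop.\,2.5]{VdB}. Adding two variables while doubling the rank is modeled on Kn\"orrer periodicity \cite{Knorrer}, and Clifford modules enter as they do for quadrics \cite{BEH}. For multiplication by a homogeneous form on an exterior algebra, exponential bounds follow from Euler characteristics, as in Mark \cite{Mark}. No such grading is available here.
\end{remark}

The quotient $\ell(H)/e(\ann H)$ can be much smaller than $1$, and we were not able to remove it. Thus we do not prove the Buchweitz--Greuel--Schreyer conjecture, and we answer the following question only in part.

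\begin{openquestion}\label{question}
Is $\rank P\ge 2^{\lceil d/2\rceil}$ for every finite free differential $S$-module with nonzero homology of finite length?
\end{openquestion}

\subsection{Outline}
Section \ref{sec:twisted} introduces twisted Koszul modules in two variables and computes their homology. In Section \ref{sec:koszul} we deduce the inequality for Koszul homology. Section \ref{sec:examples} uses the same construction to produce the extremal examples. In Section \ref{sec:ranks} we prove the main theorem and apply it to abelian covers and to matrix factorizations in characteristic $2$.

\subsection{Conventions and notations}
All rings are commutative and Noetherian, and $(R,\m)$ denotes a local ring.

\begin{notations}[Differential modules]\label{not:dm}\leavevmode
\begin{enumerate}
\item A \emph{differential module} is a finitely generated module $M$ with an endomorphism $D$ such that $D^2=0$. It is \emph{free} if the module $M$ is free. We set $H(M)=\ker D/\im D$ and $h(M)=\ell(H(M))$.
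\item A bounded or $2$-periodic complex is regarded as a differential module by summing its terms (over one period in the second case).
\item We write $M^-$ for $(M,-D)$. It has the same homology as $M$.
\item A short exact sequence $0\to M'\to M\to M''\to0$ of differential modules gives a periodic long exact sequence
\[
\cdots\to H(M')\to H(M)\to H(M'')\to H(M')\to\cdots,
\]
compatible with flat base change.
\end{enumerate}
\end{notations}

\begin{notations}[A generic parameter]\label{not:generic}
We set $R(s)=R[s]_{\m R[s]}$ and $M(s)=M\otimes_RR(s)$. The extension $R\to R(s)$ is flat and local, with maximal ideal $\m R(s)$ and infinite residue field. It preserves lengths, annihilators, dimension, multiplicities and the Cohen--Macaulay property. A polynomial having a unit among its coefficients is invertible in $R(s)$.
\end{notations}

\subsection{Reminders on Koszul complexes}

\begin{reminders}\label{rem:koszul}
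Let $\bt=(t_1,\dots,t_d)$ be a sequence in $R$, with Koszul complex $(\Lambda R^d,\partial)$. For a differential module $M$, let $K(\bt;M)$ be $\Lambda R^d\otimes M$ with differential
\[
\omega\otimes m\longmapsto \partial\omega\otimes m+(-1)^{|\omega|}\omega\otimes Dm .
\]
\begin{enumerate}
\item We have $K(\bt',\bt'';M)=K(\bt';K(\bt'';M))$.
\item Conjugation by $(-1)^{|\omega|}$ identifies $K(\bt;M^-)$ with $K(\bt;M)^-$.
\item The filtration by exterior degree has subquotients that are sums of copies of $M$ or $M^-$. Hence $K(\bt;-)$ preserves quasi-isomorphisms, and $h(K(\bt;M))$ is finite if $h(M)$ is.
\item For one element $t$ and $H=H(M)$, there is an exact sequence
\[
0\to H/tH\to H(K(t;M))\to (0:_Ht)\to0 .
\]
\item If $\bt$ is an $M$-regular sequence in $\m$, then $K(\bt;M)\to M/(\bt)M$ is a quasi-isomorphism. Indeed, for one element its kernel is isomorphic to $K(1;M)$, which is acyclic by (d). The general case follows from (a), (c) and the permutability of regular sequences.
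\end{enumerate}
\end{reminders}

\section{Twisted Koszul modules}\label{sec:twisted}

In this section we fix $a,b\in R$ and write
\[
u=\begin{pmatrix}-b\\ a\end{pmatrix},\qquad v=\begin{pmatrix}a& b\end{pmatrix},\qquad A(a,b)=uv=\begin{pmatrix}-ab&-b^2\\ a^2&ab\end{pmatrix}.
\]
Thus $vu=0$ and $A(a,b)^2=0$.

\subsection{The quadratic twist}

\begin{construction}\label{twist}
Let $(N,D)$ be a differential module and $\gamma$ an $R$-linear endomorphism of $N$ with $\gamma D=-D\gamma$. We define $K^\gamma(a,b;N)$ as the module $N\oplus N^2\oplus N$ with the endomorphism
\[
\delta_\gamma(n_0,n_1,n_2)=(Dn_0+vn_1+\gamma n_2,\ -Dn_1+un_2,\ Dn_2).
\]
Since $\delta_\gamma^2(n_0,n_1,n_2)=((D\gamma+vu+\gamma D)n_2,0,0)=0$, this is a differential module. For $\gamma=0$ it is $K(a,b;N)$.
\end{construction}

\begin{observation}\label{sequences}
Set $H=H(N)$. The map $\gamma$ preserves cycles and boundaries, so it acts on $H$. The first two summands of $K^\gamma(a,b;N)$ form a differential submodule $N'=N\oplus N^2$ which does not depend on $\gamma$. The inclusion $N\subset N'$ has connecting map $v\colon H^2\to H$, whence an exact sequence
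\begin{equation}\label{eq:first}
0\to H/(a,b)H\xrightarrow{\ \iota\ }H(N')\xrightarrow{\ \pi\ }\ker(v\colon H^2\to H)\to0 .
\end{equation}
The inclusion $N'\subset K^\gamma(a,b;N)$ has quotient $N$ and connecting map
\[
c_\gamma\colon H\to H(N'),\qquad [n]\mapsto[(\gamma n,un)].
\]
We get a second exact sequence
\begin{equation}\label{eq:second}
0\to\coker c_\gamma\to H(K^\gamma(a,b;N))\to\ker c_\gamma\to0 .
\end{equation}
By construction $\pi c_\gamma=u$, and $c_\gamma-c_0$ is the composite of $\gamma$, the projection to $H/(a,b)H$, and $\iota$.
\end{observation}

\begin{lemma}\label{homology}
In the situation of Construction \ref{twist}, with $H=H(N)$:
\begin{enumerate}
\item If $H$ has finite length, then
\[
h(K^\gamma(a,b;N))\ge \ell\bigl(H/(a,b)H\bigr)+\ell\bigl(0:_H(a,b)\bigr).
\]
\item If $a,b$ is an $H$-regular sequence, then $H(K^\gamma(a,b;N))\cong H/(a,b)H$.
\item If $aH=bH=0$ and $\gamma$ is invertible, then there is an isomorphism of $R(s)$-modules
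\[
H\bigl(K^{s\gamma}(a,b;N(s))\bigr)\cong H(s)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi c_\gamma=u$, the module $\coker c_\gamma$ surjects onto the middle homology of the complex $H\xrightarrow{u}H^2\xrightarrow{v}H$. If $H$ has finite length, this complex has Euler characteristic zero. Assertion (a) then follows from \eqref{eq:second}.

In case (b), the map $\pi c_\gamma=u$ is an isomorphism from $H$ onto $\ker v$. So $c_\gamma$ is injective and its image is a complement to that of $\iota$. We conclude by \eqref{eq:second}.

In case (c), both $u$ and $v$ vanish on homology. The sequence \eqref{eq:first} becomes
\[
0\to H\xrightarrow{\ \iota\ } H(N')\to H^2\to0,
\]
and $c_0=\iota q$ for an $R$-linear endomorphism $q$ of $H$. After base change to $R(s)$ we find
\[
c_{s\gamma}=\iota\circ(s\gamma+q)=\iota\circ\gamma\circ(s-\theta),\qquad\text{where }\theta=-\gamma^{-1}q\in\operatorname{End}_R(H).
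\]
As $H$ is finitely generated, $\chi(\theta)=0$ for some monic polynomial $\chi$ over $R$. Then $s-\theta$ divides $\chi(s)-\chi(\theta)=\chi(s)$ in the commutative ring generated by $R(s)$ and $\theta$, and $\chi(s)$ is a unit of $R(s)$. Hence $s-\theta$ is invertible on $H(s)$. It follows that $c_{s\gamma}$ is injective with image $\iota(H(s))$. Its cokernel is $H(s)^2$, and \eqref{eq:second} gives the result.
\end{proof}

\subsection{Semicontinuity}
The next lemma compares the generic twist with the untwisted module. The argument is that of \cite[Prop.\,2.5]{VdB}.

\begin{lemma}\label{semicontinuity}
Let $N$ be a finitely generated $R$-module with endomorphisms $D_0,D_1$ such that $(D_0+sD_1)^2=0$ on $N[s]$. If $h(N,D_0)$ is finite, then
\[
h\bigl(N(s),D_0+sD_1\bigr)\le h(N,D_0),
\]
where the length on the left is taken over $R(s)$.
\end{lemma}

\begin{proof}
Let $B=R[s]_{(\m,s)}$ and $\p=\m B$, so that $B_\p=R(s)$. Set $L=H(N\otimes_RB,D_0+sD_1)$. We have to bound $\ell(L_\p)$.

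Multiplication by $s$ is injective on $N\otimes_RB$, with cokernel $(N,D_0)$. So $L/sL$ embeds in $H(N,D_0)$ and has finite length. Every prime $\q$ in the support of $L$ is therefore either maximal, or satisfies $\dim B/\q=1$ and $s\notin\q$. The function
\[
\epsilon(L')=\ell(L'/sL')-\ell(0:_{L'}s)
\]
is additive on subquotients of $L$. It vanishes on the residue field, and it is at least $1$ on the other quotients $B/\q$. In a prime filtration of $L$, the module $B/\p$ occurs $\ell(L_\p)$ times. Thus
\[
\ell(L_\p)\le\epsilon(L)\le\ell(L/sL)\le h(N,D_0).\qedhere
\]
\end{proof}

\section{A lower bound for Koszul homology}\label{sec:koszul}

We now combine Lemma \ref{homology}(c) with semicontinuity. A differential module need not carry an invertible anticommuting operator, so we first tensor it with a Clifford module of rank $2$. The extra factor appears on both sides of the resulting inequality and cancels.

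\begin{proposition}\label{step}
Let $M$ be a differential $R$-module with homology $H$ of finite length, and let $\bt=(\bt',a,b)$ be a sequence in $R$ with $aH=bH=0$. There is a differential $R(s)$-module $M'$ such that
\[
H(M')\cong H(s)^4\qquad\text{and}\qquad h(K(\bt';M'))\le 2\,h(K(\bt;M)).
\]
\end{proposition}

\begin{proof}
Let $N=M\oplus M^-$ and let $\gamma$ exchange the two summands. It is invertible and anticommutes with the differential. Set
\[
M'=K^{s\gamma}(a,b;N(s)).
\]
Since $H(N)=H^2$, Lemma \ref{homology}(c) gives $H(M')\cong H(s)^4$.

The underlying module of $K(\bt';M')$ is $K(\bt;N)(s)$. Its differential is defined over $R[s]$, squares to zero there, and has the form $D_0+sD_1$, where $D_0$ is the differential of $K(\bt;N)$. By Lemma \ref{semicontinuity} and Reminders \ref{rem:koszul}(b) and (c),
\[
h(K(\bt';M'))\le h(K(\bt;N))=2\,h(K(\bt;M)).\qedhere
\]
\end{proof}

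\begin{theorem}\label{koszul}
Let $M$ be a differential module over a local ring $R$, with homology $H$ of finite length. Let $\bt=(t_1,\dots,t_d)$ be any sequence in $R$.
\begin{enumerate}
\item If $t_1,\dots,t_d$ annihilate $H$, then
\[
h(K(\bt;M))\ge 2^{\lceil d/2\rceil}\,\ell(H).
\]
\item If $d\ge2$ and $t_3,\dots,t_d$ annihilate $H$, then
\[
h(K(\bt;M))\ge 2^{\lfloor d/2\rfloor-1}\Bigl(\ell\bigl(H/(t_1,t_2)H\bigr)+\ell\bigl(0:_H(t_1,t_2)\bigr)\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (a) by induction on $d$, for all local rings at once. The case $d=0$ is trivial and the case $d=1$ is Reminders \ref{rem:koszul}(d). For $d\ge2$, apply Proposition \ref{step} with $(a,b)=(t_{d-1},t_d)$. The isomorphism $H(M')\cong H(s)^4$ is $R(s)$-linear, so $\bt'$ annihilates $H(M')$. By induction,
\[
2\,h(K(\bt;M))\ge h(K(\bt';M'))\ge 2^{\lceil d/2\rceil-1}\cdot4\,\ell(H).
\]

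For even $d$, assertion (b) follows by the same induction. It starts at $d=2$ with Lemma \ref{homology}(a), and passing from $H$ to $H(s)^4$ multiplies the term in parentheses by $4$. For odd $d$, we apply the even case to the sequence $(\bt,0)$. Since $K(0;M)=M\oplus M^-$, we have $h(K(\bt,0;M))=2\,h(K(\bt;M))$, and the result follows.
\end{proof}

\section{Quadratic stabilization and extremal examples}\label{sec:examples}

In this section we show that the constant of Theorem \ref{koszul}(a) is attained. We first observe that an invertible twist cancels half of the Koszul module.

\begin{lemma}\label{elimination}
Let $(N,D)$ be a differential module and $\gamma$ an invertible endomorphism anticommuting with $D$. Then $K^{\gamma^{-1}}(a,b;N)$ has the same homology as
\[
\bigl(N\otimes R^2,\ D\otimes1+\gamma\otimes A(a,b)\bigr).
\]
\end{lemma}

\begin{proof}
Write $K^{\gamma^{-1}}(a,b;N)=N_0\oplus N_1\oplus N_2$, with differential $\delta$. The component $N_2\to N_0$ of $\delta$ is the isomorphism $\gamma^{-1}$. So $C=N_2\oplus\delta N_2$ is an acyclic differential submodule, and $N_1$ is a complement to it as a module. Modulo $C$ we have $(n_0,0,0)\equiv(0,-u\gamma n_0,0)$. The quotient by $C$ is therefore $N_1=N^2$ with differential $-(D+\gamma uv)$.
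\end{proof}

\begin{reminders}[Clifford modules]\label{clifford}
For every $j\ge0$ there are $2j+1$ pairwise anticommuting matrices in $\mathrm{GL}_{2^j}(\Z)$. For $j=0$ take $(1)$. Given such a family $(\gamma_i)$ for $j$, take $\gamma_i\otimes Z$, $1\otimes X$ and $1\otimes XZ$ for $j+1$, where
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
\end{reminders}

\begin{proposition}\label{extremal}
Let $\bt=(t_1,\dots,t_d)$ be a regular sequence in $\m$. Assume that $2^{\lfloor d/4\rfloor}$ divides $n$, or that $2=0$ in $R$. There is a free differential $R$-module of rank $2^{\lceil d/2\rceil}n$ with homology $(R/(\bt))^n$.
\end{proposition}

\begin{proof}
Let $m=\lfloor d/2\rfloor$ and choose pairwise anticommuting $\gamma_1,\dots,\gamma_m\in\mathrm{GL}_n(R)$. In the first case they exist by Reminders \ref{clifford}, because $m\le2\lfloor d/4\rfloor+1$. In the second case we take $\gamma_i=1$. For $0\le j\le m$ set
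\[
P_j=R^n\otimes(R^2)^{\otimes j},\qquad D_j=\sum_{i\le j}\gamma_i\otimes A_i,
\]
where $A_i$ is $A(t_{2i-1},t_{2i})$ acting on the $i$-th factor $R^2$. The $A_i$ commute and have square zero, so $D_j^2=0$. For $j<m$, the operator $\gamma_{j+1}\otimes1$ anticommutes with $D_j$. Lemmas \ref{elimination} and \ref{homology}(b) then give, by induction on $j$,
\[
H(P_j)\cong\bigl(R/(t_1,\dots,t_{2j})\bigr)^n .
\]
If $d$ is even we take $P_m$. If $d$ is odd we take $K(t_d;P_m)$ and use Reminders \ref{rem:koszul}(d).
\end{proof}

\begin{example}[Bounded complexes]\label{bounded}
Let $k$ be a field and $L\ge1$. Over the polynomial ring $k[a,b]$, consider the complex
\[
C_L\colon\quad 0\to k[a,b]\xrightarrow{\ u\ }k[a,b]^2\xrightarrow{\ uv\ }\cdots\xrightarrow{\ uv\ }k[a,b]^2\xrightarrow{\ v\ }k[a,b]\to0
\]
with $L$ terms of rank $2$. Both $v$ and $uv$ have kernel $u\cdot k[a,b]$, and $uv$ has image $u\cdot(a,b)$. So $C_L$ has rank $2L+2$ and total homology $k^L$, with $a$ and $b$ acting by zero.

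Let $m=\lfloor d/2\rfloor$. Take the tensor product over $k$ of $m$ copies of $C_L$ and, if $d$ is odd, of the Koszul complex in one more variable. By the K\"unneth formula, this is a bounded free complex $P$ over $k[x_1,\dots,x_d]$ whose homology is annihilated by the variables, and
\[
\frac{\rank P}{h(P)}=2^{\lceil d/2\rceil}\Bigl(1+\frac1L\Bigr)^{m}.
\]
This tends to $2^{\lceil d/2\rceil}$ as $L\to\infty$.
\end{example}

\section{Ranks of differential modules}\label{sec:ranks}

\subsection{The main theorem}
We can now prove the result announced in the introduction. Regularity of the ring is not needed.

\begin{theorem}\label{main}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$, and $P$ a free differential $R$-module whose homology $H$ is nonzero of finite length.
\begin{enumerate}
\item We have $\displaystyle\rank P\ge 2^{\lceil d/2\rceil}\,\frac{\ell(H)}{e(\ann H)}$.
\item If $H\cong(R/(\bt))^n$ for a system of parameters $\bt$, then $\rank P\ge2^{\lceil d/2\rceil}n$. For every $\bt$, some $P$ attains this bound if $2^{\lfloor d/4\rfloor}$ divides $n$ or if $2=0$ in $R$.
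\item For every field $k$, the constant in \textup{(a)} and \textup{(b)} is optimal among bounded complexes over $k[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (a), we may replace $R$ by $R(s)$ and assume that the residue field is infinite (Notations \ref{not:generic}). The $\m$-primary ideal $\ann H$ then has a reduction generated by a system of parameters $\bt$. As $R$ is Cohen--Macaulay, $\bt$ is a regular sequence and $\ell(R/(\bt))=e(\ann H)$; see \cite[\S\S4.6--4.7]{BH}. Theorem \ref{koszul}(a) and Reminders \ref{rem:koszul}(e) give
\[
2^{\lceil d/2\rceil}\,\ell(H)\le h(K(\bt;P))=h(P/(\bt)P)\le\ell(P/(\bt)P)=\rank P\cdot e(\ann H).
\]
The inequality in (b) is a special case of (a), and it is attained by Proposition \ref{extremal}. Assertion (c) is Example \ref{bounded}, localized at the origin.
\end{proof}

By localization, it is enough for the homology to be generically reduced along one component of its support.

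\begin{corollary}\label{reduced}
Let $P$ be a free differential module over a regular ring $S$, with homology $H$. Let $\p$ be a minimal prime of the support of $H$, of height $c$.
\begin{enumerate}
\item If $\p H_\p=0$, for instance if $\ann H$ is radical, then $\rank P\ge2^{\lceil c/2\rceil}\,\ell(H_\p)$.
\item If $c\ge 2$ and $S_\p/\ann H_\p$ has embedding dimension at most $2$, then $\rank P\ge2^{\lfloor c/2\rfloor}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (a) is Theorem \ref{main}(b) over $S_\p$. In case (b) there is a regular system of parameters $\bt$ of $S_\p$ such that $t_3,\dots,t_c$ annihilate $H_\p$. We have $h(K(\bt;P_\p))\le\rank P$ by Reminders \ref{rem:koszul}(e). Both lengths on the right-hand side of Theorem \ref{koszul}(b) are positive, which gives the bound.
\end{proof}

\subsection{Abelian covers}

\begin{corollary}\label{covers}
Let $X$ be a finite CW complex, $\widetilde X\to X$ a regular cover with group $\Z^d$, and $k$ a field. If $\Z^d$ acts trivially on $H_*(\widetilde X;k)$, then
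\[
\dim H_*(X;k)\ \ge\ 2^{\lceil d/2\rceil}\,\dim H_*(\widetilde X;k).
\]
In particular, if $X$ fibers over a $d$-torus with fiber $F$ and trivial monodromy on $H_*(F;k)$, then $\dim H_*(X;k)\ge2^{\lceil d/2\rceil}\dim H_*(F;k)$.
\end{corollary}

\begin{proof}
Let $R$ be the localization of $k[\Z^d]=k[z_1^{\pm1},\dots,z_d^{\pm1}]$ at the augmentation ideal, and set $t_i=z_i-1$. Let $P$ be the localized cellular chain complex of $\widetilde X$. It is free of finite rank. Since the $t_i$ annihilate $H_*(\widetilde X;k)$, localization does not change this module, so $H(P)=H_*(\widetilde X;k)$ has finite length. Moreover $P/(\bt)P=C_*(X;k)$. We conclude by Theorem \ref{koszul}(a) and Reminders \ref{rem:koszul}(e). For the last assertion, the pullback of the universal cover of the torus to $X$ has the homology of $F$.
\end{proof}

\subsection{Matrix factorizations in characteristic $2$}
In characteristic $2$, a matrix factorization of an arbitrary potential gives a differential module of the same total rank.

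\begin{construction}\label{frobenius}
Let $(S,\m)$ be a regular local ring of characteristic $2$ and dimension $d\ge1$. Let $0\ne f\in\m$ be such that $S/(f)$ has an isolated singularity. Let $E=(\varphi,\psi)$ be a reduced matrix factorization of size $r\ge1$, that is, a pair of $r\times r$ matrices with entries in $\m$ and $\varphi\psi=\psi\varphi=f$. Write $\varphi^{[2]}$ for the matrix obtained by squaring each entry. As squaring is a ring homomorphism, $\varphi^{[2]}\psi^{[2]}=\psi^{[2]}\varphi^{[2]}=f^2$. Hence
\[
\Phi(E)=\left(S^{2r},\ \begin{pmatrix}f&\varphi^{[2]}\\ \psi^{[2]}&f\end{pmatrix}\right)
\]
is a free differential module.
\end{construction}

\begin{corollary}\label{mf}
The homology $H$ of $\Phi(E)$ is nonzero of finite length, and
\[
r\ \ge\ 2^{\lceil d/2\rceil-1}\,\frac{\ell(H)}{e(\ann H)}.
\]
In particular, $E$ satisfies the Buchweitz--Greuel--Schreyer bound on its size whenever $H$ is free over a complete intersection quotient of $S$.
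\end{corollary}

\begin{proof}
Let $\p\ne\m$ be a prime. Over $S_\p$, the factorization $E$ is a sum of copies of $(1,f)$ and $(f,1)$. This is clear if $f\notin\p$. If $f\in\p$, then $S_\p/(f)$ is regular, so the maximal Cohen--Macaulay module $(\coker\varphi)_\p$ is free, and the claim follows from Eisenbud's correspondence \cite[\S6]{Eisenbud}. The construction $\Phi$ respects isomorphisms and sums, and it sends $(1,f)$ and $(f,1)$ to acyclic modules. So $H$ has finite length.

Suppose that $H=0$, and let $Z$ be the module of cycles of $\Phi(E)$. We have an exact sequence $0\to Z\to S^{2r}\to Z\to0$. Since $Z$ has finite projective dimension and is its own syzygy, it is free, and the sequence splits. Then $Z$ is a direct summand of $S^{2r}$ contained in $\m S^{2r}$. So $Z=0$ and $r=0$, a contradiction. The inequality is now Theorem \ref{main}(a).
\end{proof}

\begin{remark}
Corollary \ref{mf} is sharp in even dimension. Suppose that $f=\sum_{i=1}^{m}a_ib_i$, where $(a_1,b_1,\dots,a_m,b_m)$ is a system of parameters, and let $E$ be the tensor product of the factorizations $(a_i,b_i)$. It has size $2^{m-1}$. Then $\Phi(E)$ is isomorphic to the module $P_m$ of Proposition \ref{extremal} with $n=1$, and equality holds.
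\end{remark}

\begin{remark}
We end by locating the obstacle to Open Question \ref{question}. When $a$ and $b$ act nontrivially on $H$, the twist is still defined. However, it acts on the outer Koszul homology modules only through the natural map $(0:_H(a,b))\to H/(a,b)H$, which is often zero. The twisted homology is then spread over three Koszul degrees, and the induction of Theorem \ref{koszul} loses control of its module structure.
\end{remark}

\end{document}
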